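\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MM}{\mathcal{M}^2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mq}{m_{\tilde Q}}
\newcommand{\mr}{m_{\tilde t_R}}
\newcommand{\ms}{m_{\tilde t}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Convergence of the One-Loop EFT for Non-Degenerate Stops\\ and General Heavy Sectors}

\vskip 0.4in
{\bf Abstract}
\end{center}

{\small\noindent
We study the non-degenerate one-loop effective field theory (EFT) to all orders in the operator dimension, and ask when it sums to the exact one-loop result. We consider any renormalisable sector of heavy scalars and fermions that are odd under a conserved parity, with arbitrary non-commuting mass and Higgs-coupling matrices. We prove that the expansion of every one-loop vertex converges at centre-of-mass energies below $2\min(m_1,m_*)$. Here $m_1$ is the lightest physical heavy mass, and $m_*^2$ is the lowest eigenvalue of the mass-squared matrix with the trilinear Higgs terms removed and the quartic terms reversed in sign. This cut-off does not depend on the number of external legs, and cannot be improved in terms of these two masses. It also holds for a class of graphs with any number of loops. For the scalar contributions to the $hgg$ and $h\gamma\gamma$ couplings we give the terms of every dimension, at finite Higgs mass, and bound the truncation error. The results apply to the superpartner loops of the general R-parity-conserving MSSM. In particular, stop mixing spoils the convergence only by bringing a stop down to the pair-production threshold.
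}

\vskip 0.3in

\section{Introduction}

Measurements of the Higgs boson and of electroweak observables agree well with the Standard Model (SM), and their implications for heavier particles are usually expressed through the SM effective field theory (SMEFT)~\cite{BW,GIMR}. An ultraviolet model is matched on to a series of operators of increasing dimension, which is then truncated, most often at dimension 6. This presupposes that the series converges to the prediction of the model, and that the omitted terms are small.

Neither property is obvious for particles that contribute only through loops, since the data then probe masses not far above the electroweak scale. The stops of the minimal supersymmetric SM (MSSM) are the standard example. Their mass matrix contains a trilinear term $m_tX_t$ that may be comparable to the soft masses squared, and much larger than the difference between them. Three quantities are then expanded at once: this mixing term, the quartic Higgs contribution to the masses, and the external momenta.

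The matching itself is well developed. Henning, Lu and Murayama~\cite{HLM} used the covariant derivative expansion (CDE)~\cite{Gaillard,Cheyette} to obtain universal one-loop results for degenerate masses. Drozd, Ellis, Quevillon and You (DEQY)~\cite{DEQY} extended the terms relevant to the $hgg$ and $h\gamma\gamma$ couplings to non-degenerate masses, and compared them numerically with a diagrammatic stop calculation. There followed the general non-degenerate dimension-6 action~\cite{UOLEA}, an algorithm for generating its terms at any given dimension~\cite{Banerjee}, and the dimension-6 matching of the sfermions~\cite{Huo} and of the complete MSSM~\cite{Kraml}. Further numerical tests of the truncation were made in~\cite{Craig,Brehmer}.

Less is known about convergence. Cohen, Craig, Lu and Sutherland~\cite{CCLS} and Banta et al.~\cite{Banta} summed the two-derivative effective Lagrangian to all orders in the Higgs field, for single scalar multiplets and pairs of vector-like fermions. They found that the SMEFT fails when a particle owes more than half of its mass (squared, for a scalar) to the Higgs, a criterion that has recently been applied to two Higgs doublets~\cite{Kilic}. It does not address trilinear mixing between heavy scalars, or finite momenta. Dedes et al.~\cite{Dedes} proved a convergence criterion for the expansion in off-diagonal mass insertions. That is a different series, in which the diagonal masses are kept exact.

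In this paper we prove that the SMEFT expansion of the heavy one-loop contribution to any vertex converges to the exact result below an explicit cut-off. The number of heavy fields, their gauge representations, their mixing and the number of external legs are arbitrary. The cut-off is optimal, and is the exact limit of convergence in two broad classes of models. The proof combines two classical tools: the electrical-network form of Feynman integrals~\cite{Mathews,Nakanishi}, and the location of the roots of Hermitian quadratic matrix polynomials~\cite{GLR,TM}.

We also bound the truncation error for the $hgg$ and $h\gamma\gamma$ couplings at every order, which replaces the numerical comparison in~\cite{DEQY} by an inequality valid for any scalar sector of this type. The diagrammatic expression used there is the $m_h\to0$ limit of the amplitude, whereas we retain the Higgs mass.

The paper is arranged as follows. Section~2 derives the cut-off, shows that it is sharp, and extends it beyond one loop. Section~3 compares the EFT with the exact $hgg$ and $h\gamma\gamma$ amplitudes. Section~4 applies the results to the MSSM with degenerate and non-degenerate stops, Section~5 considers future $e^+e^-$ colliders, and Section~6 contains our conclusions.

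\section{The One-Loop Effective Action to All Orders}

We consider a renormalisable extension of the SM by finitely many scalars and spin-$1/2$ fermions, all massive before electroweak symmetry breaking. They are odd under a conserved parity, under which the SM fields are even. The loop of a one-particle-irreducible (1PI) one-loop graph with SM external legs is then either entirely light or entirely heavy. The heavy loops make up the effective action that is expanded by the CDE.

\subsection{The Non-Degenerate Mass Matrix}

We take $\langle|H|^2\rangle=v^2$ with $v\simeq174$~GeV. When $v$ is replaced by $\eps v$, the heavy mass-squared matrix becomes
\begin{equation}
\MM(\eps)=M^2+\eps V+\eps^2W\,,
\label{eq:pencil}
\end{equation}
where $M^2>0$, $V$ and $W$ are Hermitian and need not commute. For scalars, $V$ comes from the trilinear couplings and $W$ from the quartic ones, and $V+W$ is the vacuum value of the matrix $U$ of~\cite{HLM,DEQY}. For Weyl fermions with mass matrix $M_F+\eps Y$ we set $\MM(\eps)=(M_F^\dagger+\eps Y^\dagger)(M_F+\eps Y)$, so that $W=Y^\dagger Y$. Their propagators are polynomials multiplying $(k^2-\MM)^{-1}$ or its transpose, and we collect all the heavy fields in a single matrix of the form (\ref{eq:pencil}). Since $H\to-H$ is an $SU(2)_L$ transformation, $\MM(-\eps)$ and $\MM(\eps)$ are related by a fixed unitary matrix.

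Two masses will be important:
\begin{equation}
m_1^2\equiv\lambda_{\min}(M^2+V+W)\,,\qquad m_*^2\equiv\lambda_{\min}(M^2-W)\,,
\end{equation}
where $\lambda_{\min}$ denotes the lowest eigenvalue. The first is the lightest physical mass squared at tree level, and we assume that it is positive. The second does not involve $V$. For a particular vertex, one need only include the blocks of $\MM$ that can propagate in its loop.

Let $\mathcal A(\eps)$ be the heavy one-loop contribution to a 1PI vertex, evaluated with $v\to\eps v$ and with all external momenta rescaled as $p_a\to\eps p_a$. An operator of dimension $D$ contributes to this vertex a homogeneous polynomial in $v$ and the $p_a$. Its degree is $D-D_{\rm ext}$, where $D_{\rm ext}$ is the total dimension of the external fields. The SMEFT expansion is therefore the Taylor series of $\mathcal A(\eps)$ about $\eps=0$, evaluated at $\eps=1$.

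We suppose that the momenta are real and that, in some frame,
\begin{equation}
\sum_a|p_a^0|\le2E\,,\qquad\sum_a|\vec p_a|\le2E\,.
\label{eq:kin}
\end{equation}
This holds for any physical scattering or decay process with centre-of-mass energy $E$, since the incoming and outgoing energies each add up to $E$. By the triangle inequality, it still holds when several particles reach the loop through a common tree.\footnote{Tree-level SM propagators and vertices are homogeneous in $\eps$ when the SM masses scale with $v$, so they do not affect convergence. A renormalised prediction also involves the vertices that define its input parameters, to which our result applies at their own energies.}

Our main result is that $\mathcal A(\eps)$ is holomorphic on the closed disc $|\eps|\le r$ whenever the matrix inequalities
\begin{equation}
\MM(r)>\frac{r^2E^2}{4}\,,\qquad M^2-r^2W>\frac{r^2E^2}{4}
\label{eq:cond}
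\end{equation}
are satisfied. If they hold for $r=1$, they also hold for some $r>1$. Hence, {\it if $m_*^2>0$, the SMEFT expansion of every heavy one-loop vertex converges absolutely to the exact result for}
\begin{equation}
\boxed{\;E<\Lambda\equiv2\min(m_1,m_*)\,.\;}
\label{eq:main}
\end{equation}
By Cauchy's inequality, the error after the term in $\eps^n$ is at most $r^{-n}(r-1)^{-1}\max_{|\eps|=r}|\mathcal A|$, for any $r>1$ satisfying (\ref{eq:cond}).

\subsection{Convergence of the Expansion}

The proof avoids diagonalising the mass matrix. Consider a loop with $I$ lines carrying momenta $k+\eps q_e$. We give each line its own copy of the space of heavy fields, and denote by $\MM_e$ the matrix (\ref{eq:pencil}) acting on the $e$-th factor of the tensor product. The $\MM_e$ commute with one another, so the propagators can be combined with Feynman parameters $x_e\ge0$, $\sum_ex_e=1$, in the usual way. In $d$ dimensions the graph becomes a finite sum of terms
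\begin{equation}
\Gamma(\nu-d/2)\int dx\;\Tr\big[\mathcal N(x,\eps)\,\DD(x,\eps)^{d/2-\nu}\big]\,,
\label{eq:param}
\end{equation}
where $\nu$ is an integer and
\begin{equation}
\DD=\sum_ex_e\,\MM_e(\eps)-\eps^2K(x)\,,\qquad K=\sum_ex_eq_e^2-\Big(\sum_ex_eq_e\Big)^2 .
\label{eq:D}
\end{equation}
The matrix $\mathcal N$ contains the vertices, the numerators and the index contractions, and is polynomial in $x$ and $\eps$. As $d\to4$ one obtains integer powers of $\DD$, possibly multiplied by $\ln\DD$. It is thus enough to show that $\DD$ has no eigenvalue on the half-line $(-\infty,0]$.

We first bound $K$. We may write $q_e=\sum_a\chi_a(e)\,p_a$, where $\chi_a(e)=1$ if line $e$ comes after the point at which $p_a$ enters the loop, and $\chi_a(e)=0$ otherwise. Regarding the $x_e$ as probabilities, $K$ is the variance of $q_e$ in the Minkowski metric. Using $\sum_ap_a=0$, we find
\begin{equation}
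K=-\frac12\sum_{a,b}R_{ab}\;p_a\!\cdot p_b=\frac12\sum_{a,b}\Big(\frac18-R_{ab}\Big)\,p_a\!\cdot p_b\,,
\label{eq:K}
\end{equation}
where $R_{ab}$ is the variance of $\chi_a-\chi_b$. This equals $\xi(1-\xi)$, with $\xi$ the sum of the Feynman parameters on an arc from $a$ to $b$. Hence $0\le R_{ab}\le1/4$ and $|1/8-R_{ab}|\le1/8$.

Now split $K=K_{\rm time}-K_{\rm space}$ into the contributions of the energies and of the three-momenta. Each is an ordinary variance, and so is non-negative. By (\ref{eq:kin}) and (\ref{eq:K}), each is at most $\frac12\cdot\frac18\,(2E)^2$. Therefore
\begin{equation}
|K(x)|\le E^2/4\,,
\label{eq:Kbound}
\end{equation}
whatever the number of legs.

Next, for any unit vector $u$ in the tensor product, write
\begin{equation*}
u^\dagger\DD(x,\eps)\,u=a+b\,\eps+c\,\eps^2\,.
\end{equation*}
The coefficients are real, and $a>0$. The first inequality in (\ref{eq:cond}) holds for $\MM(-r)$ as well as for $\MM(r)$. Averaging both inequalities over the lines with weights $x_e$, and using (\ref{eq:Kbound}), we obtain
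\begin{equation}
a\pm b\,r+c\,r^2>0\,,\qquad c\,r^2<a\,.
\label{eq:abc}
\end{equation}

Suppose that $a+b\eps+c\eps^2=-t$ for some $t\ge0$ and $0<|\eps|\le r$. If $\eps$ is not real, then $\eps$ and $\bar\eps$ are the two roots of a real quadratic, so that
\begin{equation}
c\,|\eps|^2=a+t\ge a\,.
\label{eq:complexroot}
\end{equation}
This contradicts the second inequality in (\ref{eq:abc}). If instead $\eps=\pm\sigma$ with $0<\sigma\le r$, consider the function $a/\sigma\pm b+c\sigma$. Its derivative $c-a/\sigma^2$ is negative on $(0,r]$, and it is positive at $\sigma=r$. It is therefore positive throughout, which is again a contradiction.

Taking $u$ to be an eigenvector, we conclude that the spectrum of $\DD$ avoids $(-\infty,0]$ for all $x$ and all $|\eps|\le r$. By compactness, one contour in the cut plane encloses all these spectra. The Cauchy integral of $(\zeta-\DD)^{-1}$ along this contour defines powers and logarithms of $\DD$ that are continuous in $x$ and holomorphic in $\eps$. The integrals (\ref{eq:param}) are then holomorphic too. For real $\eps$ in the disc $\DD$ is positive definite, so they coincide with the physical Feynman integrals. This proves the result.

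The trilinear couplings appear only in $b$, which drops out of (\ref{eq:complexroot}). This is why they enter $\Lambda$ only through $m_1$. We also note that, if $K\ge0$ for all $x$, the second condition in (\ref{eq:cond}) can be relaxed to $M^2>r^2W$.

For a single scalar and $E\to0$, the conditions become $|W|<M^2$, which is the criterion of~\cite{CCLS,Banta}. With mixing, however, that criterion cannot be applied to the individual mass eigenstates. Take two fields with a common $M^2$, with $W=0.9M^2$ and with $V_{12}=1.8M^2$. The heavier state has mass squared $3.7M^2$, of which $73\%$ comes from the Higgs. Nevertheless $m_1^2=m_*^2=0.1M^2$, and the SMEFT converges at low energies.

\subsection{Sharpness of the Cut-Off}

To see that (\ref{eq:main}) cannot be improved, it suffices to examine the gluon and photon vacuum polarisations. They enter quark annihilation at $p^2=E^2$, and backward quark scattering at $p^2=-E^2$. The matrices $M^2$, $V$ and $W$ decompose into blocks $B$ of definite spin, colour and electric charge. Up to an overall factor and an $\eps$-independent constant,
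\begin{equation*}
\Pi(\eps)=\sum_B\int_0^1dx\;\phi_B(x)\,\ln{\det}_B\big[\MM(\eps)-\eps^2x(1-x)p^2\big]\,.
\end{equation*}
Here the sum runs over the blocks that couple to the gauge boson, and $\phi_B$ is a positive multiple of $(1-2x)^2$ for scalars and of $x(1-x)$ for fermions.

The determinant of an $N\times N$ block is even in $\eps$, so for any real $s$ we can write
\begin{equation}
\det\big[\MM(\eps)-\eps^2s\big]=\det M^2\,\prod_{k=1}^N\big(1-w_k\,\eps^2\big)\,.
\label{eq:factor}
\end{equation}
The coefficient of $\eps^{2n}$ in $\Pi$ is then $-\frac1n\sum_B\int dx\,\phi_B\sum_kw_k^n$. We assume that the block which determines $\Lambda$ is coloured or charged, and consider two cases.

Suppose first that $m_1\le m_*$, and take $p^2=E^2>4m_1^2$. Any $w_k$ outside $[0,\infty)$ corresponds to a non-real zero in $\eps$. Since $W-x(1-x)p^2<M^2$, the argument leading to (\ref{eq:complexroot}) shows that it has $|w_k|<1$. On the other hand, for $x$ near $1/2$ the matrix has a negative eigenvalue at some fixed $\eps_0<1$. Its determinant therefore vanishes between $0$ and $\eps_0$, giving a real $w_k>\eps_0^{-2}$. The positive $w_k$ cannot cancel one another, so the coefficients grow exponentially and the series diverges.

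Suppose next that $V=0$. The $w_k$ are then the eigenvalues of the Hermitian matrix $M^{-1}[x(1-x)p^2-W]M^{-1}$, and for even $n$ they all contribute with the same sign. Near $x=1/2$ one of them exceeds $1$ if $p^2=E^2>4m_1^2$. Likewise, one of them is below $-1$ if $-p^2=E^2>4m_*^2$. In either case the series diverges.

Thus $\Lambda$ is the exact limit of convergence both when $m_1\le m_*$ and when $V=0$. Moreover, any pair of positive values $(m_1^2,m_*^2)$ is realised by one charged scalar with $M^2=(m_1^2+m_*^2)/2$ and $W=(m_1^2-m_*^2)/2$. No larger cut-off can therefore be expressed in terms of these masses. When $V\ne0$ and $m_*<m_1$, we claim only that (\ref{eq:main}) is sufficient.

\subsection{Graphs with More Loops}

Consider a 1PI graph with $L$ loops, made of heavy lines and of strictly massless lines such as gluons. We assume that any two vertices at which external momenta enter are joined by two paths of heavy lines with no line in common. This includes every 1PI graph with only heavy lines. It also includes the gluonic corrections in which all the external legs are attached to one squark loop.

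The standard parametric representation~\cite{Nakanishi,Smirnov} replaces (\ref{eq:param}) by terms
\begin{equation*}
\Gamma(\nu-Ld/2)\int dx\;\mathcal U^{-d/2-j}\,\Tr\big[\mathcal N\,\DD^{Ld/2-\nu}\big]\,,
\end{equation*}
where $\mathcal U$ is the first Symanzik polynomial and $j$ is an integer. Only the heavy lines contribute mass terms to $\DD$. The quantity $K$ is given by the first form in (\ref{eq:K}), with $R_{ab}$ the effective resistance of the network in which line $e$ has resistance $x_e$. The parts $K_{\rm time}$ and $K_{\rm space}$ are dissipated powers, and are again non-negative.

Let $X$ be the sum of the $x_e$ over the heavy lines. Sending half a unit of current along each of the two paths dissipates at most $X/4$. The actual current minimises the dissipation, so $R_{ab}\le X/4$. Replacing $1/8$ by $X/8$ in (\ref{eq:K}) gives $|K|\le XE^2/4$, and the argument of Section~2.2 then applies to $\DD/X$.

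It remains to treat the boundaries of the integration region. In each Hepp sector~\cite{Hepp,Smirnov} the $x_e$ are monomials in variables $t_i\in[0,1]$. Each of $\mathcal U$ and $X$ is a monomial times a polynomial that is strictly positive on the closed cube. The polynomial $\mathcal UR_{ab}$ has non-negative coefficients and is bounded by $\mathcal UX/4$, so each of its terms is divisible by the product of those two monomials. Hence $\DD/X$ is smooth on the closed cube.

The integrand is therefore a product of powers of the $t_i$, with exponents linear in $d$, and a function that is smooth in $t$ and holomorphic in $\eps$ and $d$. Repeated integration by parts gives the continuation in $d$, in terms of convergent integrals of $t$-derivatives of this function. It follows that, under the conditions (\ref{eq:cond}), every Laurent coefficient of the graph about $d=4$ is holomorphic for $|\eps|\le r$.

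\section{The $hgg$ and $h\gamma\gamma$ Couplings and Comparison with Feynman Diagrams}

We now specialise to heavy complex scalars and to the couplings studied in~\cite{DEQY}, for which the coefficients and the error can be made explicit. We define $\bar c_g$ and $\bar c_\gamma$ as the coefficients of $g_3^2|H|^2G^a_{\mu\nu}G^{a\mu\nu}/m_W^2$ and $g_1^2|H|^2B_{\mu\nu}B^{\mu\nu}/m_W^2$ that reproduce the heavy-loop contributions to the on-shell amplitudes.

\subsection{Coefficients at Every Dimension}

A block with colour Dynkin index $T_R$, colour multiplicity $d_R$ and electric charge $Q$ contributes\footnote{The ratio $\bar c_\gamma/\bar c_g$ is $8/3$ for stops and $2/3$ for sbottoms. The latter is printed as $3/2$ in~\cite{DEQY}.}
\begin{equation}
\bar c_g=\frac{m_W^2\,T_R}{12(4\pi)^2v^2}\,F\,,\qquad
\bar c_\gamma=\frac{m_W^2\,d_RQ^2}{12(4\pi)^2v^2}\,F\,.
\label{eq:cg}
\end{equation}
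The known one-loop result~\cite{Djouadi} is the following sum over mass eigenstates:
\begin{equation*}
F=\sum_i\frac{\partial\ln m_i^2}{\partial\ln v^2}\,A\Big(\frac{m_h^2}{4m_i^2}\Big)\,,\qquad
A(\tau)=\frac{3\,(\arcsin^2\!\sqrt\tau-\tau)}{\tau^2}\,.
\end{equation*}
For $m_h\to0$ it reduces to the low-energy theorem~\cite{EGN,SVVZ}. The Feynman-parameter form of the loop function is $A=24\int x_1x_2\,dx_1dx_2/(1-4\tau x_1x_2)$, integrated over $x_1+x_2\le1$. Setting $y=x_1x_2$, we can write $F$ in an arbitrary basis as
\begin{equation}
F(\eps)=\int_0^{1/4}\!dy\,\rho(y)\,\Tr\Big[\big(\tfrac12\eps V+\eps^2W\big)\big(\MM(\eps)-\eps^2y\,m_h^2\big)^{-1}\Big]\,.
\label{eq:F}
\end{equation}
Here $\rho$ is a probability density, given together with its moments by
\begin{equation*}
\rho(y)=48\,y\,{\rm artanh}\sqrt{1-4y}\,,\qquad
\langle y^k\rangle=\frac{24\,[(k+1)!]^2}{(2k+4)!}\,.
\end{equation*}
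Since $K=y\,m_h^2\ge0$, the series $F=\sum_{n\ge1}F_n\eps^{2n}$ converges at $\eps=1$ whenever
\begin{equation}
m_1>m_h/2\,,\qquad M^2>W\,.
\label{eq:hggdomain}
\end{equation}

The term $F_n$ is the total contribution of the operators of dimension $2n+4$. To evaluate it, define
\begin{equation*}
\ell(\eps,y)=\ln\det\big[\MM(\eps)-\eps^2y\,m_h^2\big]-\ln\det M^2\,.
\end{equation*}
The trace in (\ref{eq:F}) is the logarithmic derivative of this determinant with respect to $v^2$, at fixed $m_h$. Hence
\begin{equation}
F(\eps)=\int_0^{1/4}\!dy\,\rho(y)\,\big(\tfrac12\eps\,\partial_\eps-y\,\partial_y\big)\,\ell(\eps,y)\,.
\label{eq:Fell}
\end{equation}
Expanding the logarithm, with $\Delta\equiv M^{-2}$, gives
\begin{equation}
F_n=\sum_{i+j+k=n}\frac{(-1)^{j+1}(n-k)}{2i+j+k}\,\langle y^k\rangle\,m_h^{2k}\;\Tr\,S_{ijk}\,,
\label{eq:Fn}
\end{equation}
where $S_{ijk}$ is the sum of all distinct orderings of $2i$ factors $\Delta V$, $j$ factors $\Delta W$ and $k$ factors $\Delta$. The first two terms are
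\begin{align}
F_1&=\Tr\,\Delta W-\tfrac12\Tr(\Delta V)^2\,,\label{eq:F1}\\
F_2&=-\Tr(\Delta W)^2+2\,\Tr\big[(\Delta V)^2\Delta W\big]-\tfrac12\Tr(\Delta V)^4\nonumber\\
&\quad+\tfrac2{15}\,m_h^2\,\Tr\big[\Delta^2W-\Delta(\Delta V)^2\big]\,.\nonumber
\end{align}
Eq.~(\ref{eq:F1}) is the non-degenerate dimension-6 result of~\cite{DEQY}.

\subsection{The Truncation Error}

Bounding the terms of (\ref{eq:Fn}) separately would discard the cancellations between $V$ and $W$, and would not in general give the correct rate of convergence. We use instead the numbers $w_k(y)$ defined by (\ref{eq:factor}) with $s=y\,m_h^2$. Let
\begin{equation*}
\hat V=M^{-1}VM^{-1}\,,\qquad\hat W=M^{-1}(W-y\,m_h^2)M^{-1}\,,
\end{equation*}
and define
\begin{equation*}
\omega\equiv\max_{y,k}|w_k(y)|\,,\qquad C\equiv\max_y\Big[\tfrac12\Tr\,\hat V^2+\Tr\,|\hat W|\Big]\,,
\end{equation*}
where $0\le y\le1/4$. By Section~2.2, $\omega<1$ in the domain (\ref{eq:hggdomain}). For $m_h=0$, $C$ is the dimension-6 coefficient (\ref{eq:F1}) with all its contributions counted positively.

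The main step is to show that
\begin{equation}
\sum_k|w_k(y)|\le C\,,
\label{eq:sumw}
\end{equation}
which implies in particular that $\omega\le C$. We have $\det(\lambda^2+\lambda\hat V+\hat W)=\prod_k(\lambda^2-w_k)$. Each $w_k$ outside $[0,\infty)$ therefore corresponds to exactly one root $\lambda$ in the open upper half-plane. Following the usual treatment of such matrix polynomials~\cite{GLR}, we consider these roots $\lambda_i$ together with their null vectors $u_i$, assuming for the moment that the roots are distinct.

Apply $u_j^\dagger$ to the equation for $u_i$, and apply the adjoint of the equation for $u_j$ to $u_i$. Since $\lambda_i\ne\bar\lambda_j$, we can eliminate $u_j^\dagger\hat Vu_i$ between the two results, obtaining $u_j^\dagger\hat Wu_i=\bar\lambda_j\lambda_i\,u_j^\dagger u_i$. Thus, for any $u=\sum_ic_iu_i$,
\begin{equation}
u^\dagger\hat Wu=\Big\|\sum_ic_i\lambda_iu_i\Big\|^2\,.
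\label{eq:ZZ}
\end{equation}
If $u=0$, it follows that $\sum_ic_i\,(u_i,\lambda_iu_i)=0$. The vectors $(u_i,\lambda_iu_i)$ are eigenvectors of the companion matrix with distinct eigenvalues, so all the $c_i$ vanish.

The $u_i$ are therefore independent, and $Zu_i=\lambda_iu_i$ defines an operator $Z$ on their span. By (\ref{eq:ZZ}), the compression of $\hat W$ to this span is $Z^\dagger Z$. Schur's inequality $\sum_i|\lambda_i|^2\le\Tr\,Z^\dagger Z$ then gives
\begin{equation}
\sum_{w_k\notin[0,\infty)}|w_k|=\sum_{{\rm Im}\,\lambda_i>0}|\lambda_i|^2\le\Tr\,\hat W_+\,,
\label{eq:schur}
\end{equation}
where $\hat W_+$ is the positive part of $\hat W$. The last inequality extends to repeated roots by a limit. Indeed, it uses only hermiticity, Hermitian pairs with distinct roots are dense, and a root in the open upper half-plane stays there under small perturbations.

Finally, the term of order $\eps^2$ in (\ref{eq:factor}) gives $\sum_kw_k=\frac12\Tr\,\hat V^2-\Tr\,\hat W$. The sum of the positive $w_k$ exceeds this by at most $\Tr\,\hat W_+$. Adding (\ref{eq:schur}), and using $2\hat W_+-\hat W=|\hat W|$, we obtain (\ref{eq:sumw}).

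We now insert $\ell=-\sum_n\eps^{2n}\sum_kw_k^n/n$ in (\ref{eq:Fell}) and integrate by parts:
\begin{equation*}
F_n=-\int_0^{1/4}\!dy\,\Big[\rho+\frac{(y\rho)'}{n}\Big]\sum_kw_k(y)^n\,.
\end{equation*}
There is no boundary term, because $y\rho=3(1-t^2)^2\,{\rm artanh}\,t$, with $t=\sqrt{1-4y}$, vanishes at both ends. The $t$-derivative of $y\rho$ is $3(1-t^2)(1-4t\,{\rm artanh}\,t)$, so it has a single maximum. Since ${\rm artanh}\,t\le t/\sqrt{1-t^2}$, this maximum is at most $9\sqrt3/16<1$. Hence $\int|(y\rho)'|\,dy<2$, and (\ref{eq:sumw}) yields, for $\omega<1$,
\begin{equation}
\boxed{\;|F_n|\le\Big(1+\frac2n\Big)C\,\omega^{n-1}\,,\qquad
\Big|F-\sum_{j=1}^nF_j\Big|\le\frac{n+3}{n+1}\,\frac{C\,\omega^n}{1-\omega}\,.\;}
\label{eq:error}
\end{equation}

For $m_h=0$ the $w_k$ do not depend on $y$, so that $F_n=-\sum_kw_k^n$ and both prefactors can be replaced by $1$. The bounds are then attained at every order by two fields with trilinear mixing and $W=0$, for which $F=-\omega/(1-\omega)$ and $C=\omega$.

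\section{Application to Light Stops}

We work in the R-parity-conserving MSSM with $\tan\beta\ge1$, and with the second Higgs doublet decoupled. The left--right sfermion mixing terms belong to $V$. The sfermion part of $W$ consists of the fermion masses squared and the $D$-terms. The $D$-terms are non-positive for up-type squarks, and at most $m_Z^2/2$ for the other sfermions. For charginos $Y^\dagger Y\le2m_W^2$, and for neutralinos $Y^\dagger Y\le m_Z^2$. Thus $W\le m_t^2$ throughout the spectrum.

Let $M_0$ be the smallest sparticle mass at $v=0$, and assume that $M_0>m_t$. Then (\ref{eq:main}) shows that the superpartner contribution to every one-loop vertex equals the sum of its SMEFT expansion for
\begin{equation}
E<2\min\Big(m_{\rm LSP},\ \sqrt{M_0^2-m_t^2}\,\Big)\,,
\label{eq:mssm}
\end{equation}
where $m_{\rm LSP}$ is the lightest physical sparticle mass. This holds for arbitrary flavour structure, phases and $A$-terms. It establishes the convergence of the series whose dimension-6 terms were computed in~\cite{Huo,Kraml}.

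For the stop block, with real $X_t$,
\begin{equation*}
M^2=\begin{pmatrix}\mq^2&0\\0&\mr^2\end{pmatrix},\quad
V=\begin{pmatrix}0&m_tX_t\\m_tX_t&0\end{pmatrix},\quad
W=\begin{pmatrix}W_L&0\\0&W_R\end{pmatrix},
\end{equation*}
where $W_L=m_t^2+(\frac12-\frac23s_W^2)m_Z^2c_{2\beta}$ and $W_R=m_t^2+\frac23s_W^2m_Z^2c_{2\beta}$. We denote its dimension-6 term by
\begin{equation*}
f\equiv F_1=\frac{W_L}{\mq^2}+\frac{W_R}{\mr^2}-\frac{m_t^2X_t^2}{\mq^2\mr^2}\,.
\end{equation*}
The sbottoms form a separate block and are treated in the same way.

\subsection{Degenerate Stop Masses}

Take $\mq=\mr=\ms$ and neglect the $D$-terms. Then $m_1^2=\ms^2+m_t^2-m_t|X_t|$ and $m_*^2=\ms^2-m_t^2$. For $|X_t|\ge2m_t$ we have $m_1\le m_*$, so the limit of convergence is exactly the pair-production threshold $2m_{\tilde t_1}$.

The $hgg$ series takes a simple form for $m_h=0$. Writing $X_t=2\ms\cos\theta$, with $\theta$ complex if necessary, we find $w_\pm=(m_t^2/\ms^2)\,e^{\pm2i\theta}$. Hence
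\begin{equation*}
F_n=-2\,\Big(\frac{m_t}{\ms}\Big)^{2n}\,T_{2n}\Big(\frac{X_t}{2\ms}\Big)\,,
\end{equation*}
where $T_{2n}$ is a Chebyshev polynomial. The expansion parameter is
\begin{equation*}
\omega=\frac{m_t^2}{\ms^2}\times
\begin{cases}
1\,,&|X_t|\le2\ms\,,\\[4pt]
\Big(|X_t|+\sqrt{X_t^2-4\ms^2}\Big)^2\big/\,4\ms^2\,,&|X_t|>2\ms\,.
\end{cases}
\end{equation*}
Mixing thus has no effect on the rate of convergence up to $|X_t|=2\ms$. Beyond this point $\omega$ rises, by a factor $2+\sqrt3$ at maximal mixing, $X_t=\sqrt6\,\ms$, and by $(7+3\sqrt5)/2\simeq6.9$ at $X_t=3\ms$. This accounts for the poorer agreement found at $X_t=3\ms$ in~\cite{DEQY}.

\subsection{Non-Degenerate Stop Masses}

For general soft masses, setting $z=\eps^2$ and $s=y\,m_h^2$, Eq.~(\ref{eq:F}) becomes
\begin{equation}
F=\int_0^{1/4}\!dy\,\rho(y)\,\frac{f\,z+g_s\,z^2}{P_s(z)}\,,
\label{eq:stopF}
\end{equation}
where
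\begin{align*}
g_s&=\frac{W_L(W_R-s)+W_R(W_L-s)}{\mq^2\mr^2}\,,\\
P_s(z)&=1+\Big(f-\frac{s}{\mq^2}-\frac{s}{\mr^2}\Big)z+\frac{(W_L-s)(W_R-s)}{\mq^2\mr^2}\,z^2\,.
\end{align*}
For $m_h=0$ this is the rational function used as the exact result in~\cite{DEQY}, where it is written with the normalisation $m_t^2=h_t^2v^2/2$.

In that limit $F=zP_0'/P_0$ has a pole at every zero of $P_0$. The series therefore converges if and only if both zeros lie outside the closed unit disc. For a real quadratic with $P_0(0)=1$, this means that $P_0(\pm1)>0$ and that the leading coefficient has modulus less than $1$:
\begin{equation}
\begin{gathered}
-(\mq^2-W_L)(\mr^2-W_R)<m_t^2X_t^2<(\mq^2+W_L)(\mr^2+W_R)\,,\\
W_LW_R<\mq^2\mr^2\,.
\end{gathered}
\label{eq:jury}
\end{equation}
The upper limit on $X_t$ is just the absence of a tachyon. The lower limit shows that mixing can even restore convergence when one soft mass lies below $m_t$. The stop masses themselves have a branch point at $z=-(\mq^2-\mr^2)^2/4m_t^2X_t^2$ when $W_L=W_R$, which may be arbitrarily close to the origin. It plays no role here, nor, by Section~2, in any other vertex.

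We now restore $m_h$ and bound the error at dimension 6. Let $m_0=\min(\mq,\mr)$, $\delta=m_t^2/m_0^2$ and $\eta=m_h^2/2m_0^2$. Since $0\le s\le m_h^2/4\le W_{L,R}\le m_t^2$, we have
\begin{equation*}
0\le g_s\le2\delta^2\,,\qquad-\eta\le P_s(1)-1-f\le\delta^2\,.
\end{equation*}
At $z=1$ the difference $F-f$ is the average over $y$ of $[g_s-f(P_s-1)]/P_s$. Therefore
\begin{equation}
|F-f|\le\frac{2\delta^2+|f|\,\big[\,|f|+\max(\eta,\delta^2)\big]}{1+f-\eta}\,,
\label{eq:stoperror}
\end{equation}
whenever the denominator is positive. The mixing parameter appears only through $f$, which is the quantity constrained by a dimension-6 fit.

In the `blind spot' $f=0$~\cite{FRW}, the relative error of the dimension-6 approximation is necessarily large, although the series still converges in the domain (\ref{eq:hggdomain}). Eq.~(\ref{eq:stopF}) shows that the exact result there is positive, and that it starts at dimension 8 with
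\begin{equation*}
F_2\big|_{f=0}=\frac{2W_LW_R-\frac2{15}\,m_h^2\,(W_L+W_R)}{\mq^2\mr^2}\,.
\end{equation*}

\section{Implications for Possible Future Precision Measurements}

We take $m_t=173$~GeV, $m_h=125$~GeV and $m_W=80.4$~GeV, so that the stop block contributes $\bar c_g\simeq5.63\times10^{-5}\,F$. Table~\ref{tab:future} shows the result of inserting into (\ref{eq:stoperror}) the projected ILC and FCC-ee limits of~\cite{DEQY}, for soft masses near the reach of each machine or above it. For any point that satisfies the projected limit at dimension 6, all the higher-dimensional terms together change $\bar c_g$ by no more than about a quarter of that limit at the ILC, and about a tenth at FCC-ee. No assumption is needed about the splitting of the soft masses, and no further assumption about $X_t$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Collider & Limit on $|\bar c_g|$ & Limit on $|f|$ & Soft masses & Error in $\bar c_g$\\
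\hline
ILC & $7.7\times10^{-6}$ & $0.137$ & $\ge700$~GeV & $<1.9\times10^{-6}$\\
FCC-ee & $3.0\times10^{-6}$ & $0.054$ & $\ge1$~TeV & $<3.1\times10^{-7}$\\
\hline
\end{tabular}
\end{center}
\caption{\it Upper bounds from (\ref{eq:stoperror}) on the error of the dimension-6 approximation to the one-loop stop contribution. The projected marginalised 95\% CL limits are taken from~\cite{DEQY}.}
\label{tab:future}
\end{table}

For $e^+e^-\to Zh$ at $E=240$~GeV, Eq.~(\ref{eq:mssm}) guarantees convergence of the one-loop superpartner corrections once the sparticles in the loops have physical masses above $120$~GeV and masses at $v=0$ above $211$~GeV. In this region, discrepancies between the dimension-6 and full results of the kind studied in~\cite{Craig} can be made arbitrarily small by including operators of higher dimension.

\section{Conclusions and Prospects}

We have shown that, for heavy scalars and fermions odd under a conserved parity, the non-degenerate one-loop EFT sums to the exact result at all energies below $2\min(m_1,m_*)$. The cut-off is the same for any number of external legs, and depends on the trilinear couplings only through the lightest physical mass. It reduces to the known half-mass criterion for an unmixed scalar at zero momentum, and cannot be raised without further information about the model.

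For the scalar contributions to the $hgg$ and $h\gamma\gamma$ couplings we have given the terms of every dimension, together with a bound on the truncation error that is attained in the limit $m_h\to0$. For stops, the numerical comparison of~\cite{DEQY} is thereby replaced by an exact domain of convergence in that limit, and by an explicit error bound at the physical Higgs mass.

Several questions remain open. Our argument does not cover loops containing both heavy lines and SM lines whose masses scale with $v$. These occur at one loop in models without a conserved parity, and at two loops in the MSSM, and they produce logarithms of $\eps$. The exact cut-off for $V\ne0$ and $m_*<m_1$ is also undetermined in general, and (\ref{eq:jury}) shows that a particular vertex can converge even when $m_*^2<0$. Finally, it would be useful to have constants as explicit as those in (\ref{eq:error}) for the electroweak precision observables and for Higgs pair production.

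\end{document}
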